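\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the integral representation of renormalized
self-intersection local times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Hu, Nualart and Song
that represents the renormalized self-intersection local time of the
$d$-dimensional fractional Brownian motion as an It\^{o} integral. We bound the
integrand by the conditional expectation of an occupation integral, whose
second moment is elementary. The same bound gives exponential moments of order
$\frac{1}{Hd}$ when $1\leq Hd<\frac{3}{2}$.
\end{abstract}

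\section{Introduction}

The aim of this paper is to prove the integral representation of the
renormalized self-intersection local time of the fractional Brownian motion
using only It\^{o}'s formula and a second moment estimate.

Let $B=\{B_{t},t\geq 0\}$ be a fractional Brownian motion in $\mathbb{R}^{d}$
with Hurst parameter $H\in (0,1)$. Its components are independent centered
Gaussian processes with $B_{0}=0$ and $E(B_{t}^{i}-B_{s}^{i})^{2}=|t-s|^{2H}$.
Fix $T>0$, write $p_{v}(x)=(2\pi v)^{-d/2}e^{-|x|^{2}/(2v)}$, and set
\begin{equation*}
L_{\varepsilon }=\int_{0}^{T}\int_{0}^{t}p_{\varepsilon }(B_{t}-B_{s})\,ds\,dt,
\qquad \varepsilon >0.
\end{equation*}
The \textit{renormalized self-intersection local time} $\widetilde{L}$ is the
$L^{2}$ limit of $L_{\varepsilon }-E(L_{\varepsilon })$ as
$\varepsilon \downarrow 0$. It was constructed by Varadhan \cite{Var} for the
planar Brownian motion, and by Rosen \cite{Ro} for $d=2$ and
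$\frac12<H<\frac34$. Hu and Nualart \cite{HN} showed that for $d\geq 2$ it
exists exactly when $Hd<\frac{3}{2}$. By means of the Clark-Ocone formula, Hu,
Nualart and Song \cite{HNS} then obtained two results for $d\geq 2$ and
$H<\min (\frac{3}{2d},\frac{2}{d+1})$:

\begin{itemize}
\item[(i)] $\widetilde{L}$ is an explicit It\^{o} integral with respect to the
Brownian motion that drives $B$. This is their main theorem.

\item[(ii)] If $Hd\geq 1$, then $E(\exp |\widetilde{L}|^{p})<\infty $ for
$p<p_{0}=\frac{2H}{(1+2H)(2Hd-1)}$.
\end{itemize}

Exponential moments of the planar Brownian functional had been studied by Le
Gall \cite{LG} and by Bass and Chen \cite{BC}. For $1\leq Hd<\frac32$, Chen,
Li, Rosi\'{n}ski and Shao \cite{CLRS} conjectured that
$\log P(\widetilde{L}\geq x)$ is asymptotic to a negative multiple of
$x^{1/(Hd)}$. Among later works on related functionals we mention the Clark
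representation for Gaussian integrators in \cite{DIS}, and the moment estimates
for derivatives of intersection local times in \cite{DMWY}.

The difficulty in (i) is to control the integrand at time $r$ over the pairs
$s<r<t$. It is a function of the conditional means
$E(B_{t}-B_{s}|\mathcal{F}_{r})$. When $Hd\geq 1$, the proof in \cite{HNS}
estimates determinants built from the covariance matrix of $n$ such means. This
requires matrix inequalities, two-sided local nondeterminism and an induction on
singular integrals over simplices. The limit in $\varepsilon $ is then taken by
two uniform integrability arguments.

Our proof never considers the joint law of these conditional means. We bound the
integrand, for all $\varepsilon $ at once, by the conditional expectation of a
function of the increment $B_{t}-B_{s}$ itself. Jensen's inequality removes the
conditioning. For fixed $t$, time reversal turns the integral in $s$ into an
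occupation integral $\int_{0}^{t}f(B_{u})du$, and one conditioning bounds its
second moment. The pairs $r<s<t$ are handled by a telescoping identity, and
dominated convergence finishes the proof. There is no distinction between
$Hd<1$ and $Hd\geq 1$, and the existence of $\widetilde{L}$ is proved along the
way.

The formula, its version for $\varepsilon >0$, the splitting at $s=r$ and the
pointwise bound for $s>r$ come from \cite{HNS}. So does the idea of deducing
exponential moments from the quadratic variation. The closest precedent for our
treatment of $s<r$ is Remark 3 of that paper. It concerns the planar Brownian
motion, for which the conditional mean is already the increment $B_{r}-B_{s}$.
Estimating occupation integrals by successive conditioning is a classical device
of Kac and Khas'minskii (see \cite{Kh}).

Section 2 fixes the notation and contains the occupation estimate. In Section 3
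we prove (i). Section 4, which is not needed for that proof, replaces $p_{0}$
in (ii) by the larger exponent $\frac{1}{Hd}$ and extends the representation to
the remaining case $d=2$, $\frac23\leq H<\frac34$. Some elementary bounds on the
kernel of $B$ are checked in the Appendix.

\section{Preliminaries on the fractional Brownian motion}

The dimension $d\geq 1$ is arbitrary. The letters $c$ and $C$ stand for
positive constants that depend only on $H$, $d$ and $T$, and
$\Vert \cdot \Vert _{n}$ is the norm of $L^{n}(\Omega )$. Put
$\kappa =H-\frac{1}{2}$. We use the standard representation (see \cite{DU,NVV})
\begin{equation*}
B_{t}=\int_{0}^{t}K(t,r)\,dW_{r},
\end{equation*}
where $W$ is a $d$-dimensional Brownian motion with completed filtration
$\{\mathcal{F}_{t}\}$, $K(t,r)=0$ for $r\geq t$, and
\begin{equation}
K(t,r)=c_{H}\,r^{-\kappa }\left[ t^{\kappa }(t-r)^{\kappa }-\kappa
\int_{r}^{t}u^{\kappa -1}(u-r)^{\kappa }du\right] ,\qquad 0<r<t,  \label{K}
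\end{equation}
with a normalizing constant $c_{H}>0$. This is the kernel $K_{H}$ of
\cite{HNS}, after an integration by parts if $H>\frac12$. By Lemma
\ref{kernel} in the Appendix, $K(\cdot ,r)$ is monotone on $(r,T]$, and
\begin{equation}
c(t-r)^{\kappa }\leq K(t,r)\leq Cr^{-|\kappa |}(t-r)^{\kappa },\qquad
0<r<t\leq T.  \label{Kb}
\end{equation}
Since $|\kappa |<\frac12$, the weight $r^{-|\kappa |}$ belongs to $L^{2}(0,T)$.

For $s,r\in [0,t]$ set $k_{s,t}(r)=K(t,r)-K(s,r)$ and
\begin{eqnarray*}
A_{r,t,s} &=&E(B_{t}-B_{s}|\mathcal{F}_{r})=\int_{0}^{r}k_{s,t}(\theta
)\,dW_{\theta }, \\
\sigma _{r,s,t}^{2} &=&\mathrm{Var}(B_{t}^{i}-B_{s}^{i}|\mathcal{F}_{r})
=\int_{r}^{t}k_{s,t}(\theta )^{2}d\theta .
\end{eqnarray*}
We take a jointly measurable version of $A$, and we drop the indices when they
are clear. If $r\vee s<t$, then $B_{t}-B_{s}=A+\sigma Z$, where $Z$ is a
standard normal vector independent of $\mathcal{F}_{r}$. The lower bound in
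(\ref{Kb}) gives
\begin{equation}
\sigma _{r,s,t}^{2}\geq \int_{r\vee s}^{t}K(t,\theta )^{2}d\theta \geq
c\,(t-(r\vee s))^{2H}.  \label{var}
\end{equation}

The next lemma is our only moment estimate. Section 3 uses it just for $n=2$.

\begin{lemma}
\label{occ}For $a>0$ and $0<t\leq T$, define
\begin{equation*}
\ell _{a}(t)=\int_{0}^{t}\frac{ds}{(a^{H}+|B_{t}-B_{s}|)^{d+1}},\qquad
g_{a}(h)=a^{-H}(a+h)^{-Hd}.
\end{equation*}
Then, for every integer $n\geq 1$,
\begin{equation}
E(\ell _{a}(t)^{n})\leq C^{n}n!\int_{\{h_{j}>0,\ h_{1}+\cdots
+h_{n}<T\}}\prod_{j=1}^{n}g_{a}(h_{j})\,dh.  \label{mom}
\end{equation}
In particular, $\Vert \ell _{a}(t)\Vert _{2}\leq C\int_{0}^{T}g_{a}(h)\,dh$.
\end{lemma}

\begin{proof}
Let $f(x)=(a^{H}+|x|)^{-d-1}$. The process $\{B_{t}-B_{t-u},0\leq u\leq t\}$ is
again a fractional Brownian motion, so $\ell _{a}(t)$ has the law of
$\int_{0}^{t}f(B_{u})du$. We have $f\leq a^{-H(d+1)}$ and
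$\int_{\mathbb{R}^{d}}f(x)dx=Ca^{-H}$. By (\ref{var}) with $s=0$, the
conditional density of $B_{u+h}$ given $\mathcal{F}_{u}$ is at most $Ch^{-Hd}$.
Therefore, for $0\leq u<u+h\leq T$,
\begin{equation*}
E(f(B_{u+h})|\mathcal{F}_{u})\leq Ca^{-H}\min (a^{-Hd},h^{-Hd})\leq Cg_{a}(h).
\end{equation*}
Write the $n$th moment as $n!$ times the integral of $E\prod_{j}f(B_{u_{j}})$
over $0=u_{0}<u_{1}<\cdots <u_{n}<t$. Conditioning successively on
$\mathcal{F}_{u_{n-1}},\ldots ,\mathcal{F}_{u_{0}}$ gives (\ref{mom}), with
$h_{j}=u_{j}-u_{j-1}$.
\end{proof}

\section{Integral representation of the renormalized self-intersection local
time}

The following is Theorem 2 of \cite{HNS}.\footnote{In the statement given there
the heat kernel is evaluated at $A_{r,t,s}^{i}$. The vector $A_{r,t,s}$ is
meant, as the proof given there shows.}

\begin{theorem}
\label{main}Let $H<\min (\frac{3}{2d},\frac{2}{d+1})$. Then
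$L_{\varepsilon }-E(L_{\varepsilon })$ converges in $L^{2}$, as
$\varepsilon \downarrow 0$, to
\begin{equation}
\widetilde{L}=-\sum_{i=1}^{d}\int_{0}^{T}\left( \int_{r}^{T}\int_{0}^{t}
\frac{A_{r,t,s}^{i}}{\sigma _{r,s,t}^{2}}\,p_{\sigma _{r,s,t}^{2}}(A_{r,t,s})
\left[ K(t,r)-K(s,r)\right] ds\,dt\right) dW_{r}^{i}.  \label{rep}
\end{equation}
The inner integral converges absolutely for almost all $(r,\omega )$ and
belongs to $L^{2}([0,T]\times \Omega )$.
\end{theorem}

\begin{proof}
For $\varepsilon \geq 0$ and $r,s\in (0,t)$ put
\begin{equation*}
\Sigma _{\varepsilon }(r,t,s)=k_{s,t}(r)\,\nabla p_{\varepsilon +\sigma
^{2}}(A),\qquad U_{\varepsilon }(r)=\int_{r}^{T}\int_{0}^{t}\Sigma
_{\varepsilon }(r,t,s)\,ds\,dt.
\end{equation*}
Since $\nabla p_{v}(x)=-\frac{x}{v}p_{v}(x)$, the right-hand side of
(\ref{rep}) is $\int_{0}^{T}U_{0}(r)\cdot dW_{r}$. We divide the argument into
four steps.

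\medskip \noindent \textbf{Step 1} Fix $\varepsilon >0$ and $s<t$, and apply
It\^{o}'s formula to $p_{\varepsilon +\sigma _{r,s,t}^{2}}(A_{r,t,s})$,
$0\leq r\leq t$. We have $dA=k_{s,t}(r)dW_{r}$,
$d\sigma ^{2}=-k_{s,t}(r)^{2}dr$ and
$\partial _{v}p_{v}=\frac{1}{2}\Delta p_{v}$, so the terms in $dr$ cancel:
\begin{equation*}
p_{\varepsilon }(B_{t}-B_{s})=p_{\varepsilon
+(t-s)^{2H}}(0)+\int_{0}^{t}\Sigma _{\varepsilon }(r,t,s)\cdot dW_{r}.
\end{equation*}
For fixed $\varepsilon $, the quantity
$\int_{0}^{t}|\Sigma _{\varepsilon }|^{2}dr$ is bounded uniformly in
$(s,t,\omega )$. Hence the stochastic integral is centered, and the stochastic
Fubini theorem \cite[Chapter IV]{Pr} allows us to integrate in $(s,t)$ under
it. This yields
\begin{equation}
L_{\varepsilon }-E(L_{\varepsilon })=\int_{0}^{T}U_{\varepsilon }(r)\cdot
dW_{r}.  \label{eps}
\end{equation}

\noindent \textbf{Step 2} Let
$\Sigma ^{\ast }=\sup_{\varepsilon \geq 0}|\Sigma _{\varepsilon }|$ and
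\begin{equation*}
\Gamma _{1}(r)=\int_{r}^{T}\int_{r}^{t}\Sigma ^{\ast }(r,t,s)\,ds\,dt,\qquad
\Gamma _{2}(r)=\int_{r}^{T}\int_{0}^{r}\Sigma ^{\ast }(r,t,s)\,ds\,dt.
\end{equation*}
It is enough to show that $\Gamma _{1},\Gamma _{2}\in L^{2}([0,T]\times
\Omega )$. Indeed, $\Sigma _{\varepsilon }\rightarrow \Sigma _{0}$ pointwise
because $\sigma >0$. Dominated convergence in $(s,t)$ then gives
$U_{\varepsilon }\rightarrow U_{0}$ almost everywhere. As
$|U_{\varepsilon }|\leq \Gamma _{1}+\Gamma _{2}$, the convergence holds in
$L^{2}([0,T]\times \Omega )$, and the It\^{o} isometry takes (\ref{eps}) to
(\ref{rep}).

The function $|y|e^{-|y|^{2}/2}(1+|y|)^{d+1}$ is bounded. By scaling,
$|\nabla p_{v}(x)|\leq C(\sqrt{v}+|x|)^{-d-1}$, and so
\begin{equation}
\Sigma ^{\ast }(r,t,s)\leq C\,|k_{s,t}(r)|\,(\sigma +|A|)^{-d-1}.  \label{maj}
\end{equation}

\noindent \textbf{Step 3} Let $r<s<t$ and write $h=t-s$. By (\ref{var}) and
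(\ref{maj}),
\begin{equation*}
\Gamma _{1}(r)\leq C\int_{0}^{T-r}h^{-H(d+1)}\int_{r}^{T-h}
|K(s+h,r)-K(s,r)|\,ds\,dh.
\end{equation*}
Because $K(\cdot ,r)$ is monotone, the integral in $s$ telescopes. It equals
\begin{equation*}
\left| \int_{T-h}^{T}K(u,r)\,du-\int_{r}^{r+h}K(u,r)\,du\right| \leq
Cr^{-|\kappa |}h^{\min (1,H+\frac{1}{2})},
\end{equation*}
where we have used (\ref{Kb}). The hypothesis on $H$ says precisely that
$\min (1,H+\frac{1}{2})-H(d+1)>-1$. Thus
\begin{equation}
\Gamma _{1}(r)\leq Cr^{-|\kappa |},  \label{G1}
\end{equation}
and $\Gamma _{1}\in L^{2}([0,T]\times \Omega )$.

\medskip \noindent \textbf{Step 4} Let $s<r<t$ and write $a=t-r$. Now
$k_{s,t}(r)=K(t,r)$ and $\sigma \geq ca^{H}$. Recall that
$B_{t}-B_{s}=A+\sigma Z$. On the event $\{|Z|\leq 1\}$ we have
\begin{equation*}
a^{H}+|B_{t}-B_{s}|\leq C(\sigma +|A|).
\end{equation*}
This event is independent of $\mathcal{F}_{r}$, and its probability is a
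positive constant. Consequently,
\begin{equation}
(\sigma +|A|)^{-d-1}\leq C\,E\left( (a^{H}+|B_{t}-B_{s}|)^{-d-1}\,\big|\,
\mathcal{F}_{r}\right) .  \label{key}
\end{equation}
Insert (\ref{key}) and (\ref{Kb}) in (\ref{maj}), integrate in $s$, and enlarge
the interval $(0,r)$ to $(0,t)$. We get
\begin{equation*}
\int_{0}^{r}\Sigma ^{\ast }(r,t,s)\,ds\leq Cr^{-|\kappa |}a^{\kappa }\,E(\ell
_{a}(t)|\mathcal{F}_{r}).
\end{equation*}
By the inequalities of Minkowski and Jensen, for any $n\geq 1$,
\begin{equation}
\Vert \Gamma _{2}(r)\Vert _{n}\leq Cr^{-|\kappa |}\int_{0}^{T-r}a^{\kappa
}\,\Vert \ell _{a}(r+a)\Vert _{n}\,da.  \label{G2}
\end{equation}
Take $n=2$, apply Lemma \ref{occ}, and set $y=a+h$:
\begin{equation*}
\Vert \Gamma _{2}(r)\Vert _{2}\leq Cr^{-|\kappa |}\int_{0}^{T}\int_{0}^{T}
\frac{dh\,da}{\sqrt{a}\,(a+h)^{Hd}}\leq Cr^{-|\kappa |}\int_{0}^{2T}y^{\frac{1}{2}-Hd}dy.
\end{equation*}
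The last integral is finite since $Hd<\frac{3}{2}$. Hence
$\Gamma _{2}\in L^{2}([0,T]\times \Omega )$, and the theorem is proved.
\end{proof}

\noindent \textbf{Remark 1} The condition $H<\frac{2}{d+1}$ enters only in
Step 3. For $d\geq 3$ it follows from $Hd<\frac{3}{2}$. For $d=2$ it leaves out
the range $\frac{2}{3}\leq H<\frac{3}{4}$, which is covered in the next
section.

\section{Exponential integrability}

We now use Lemma \ref{occ} for all $n$. We also need the
Burkholder-Davis-Gundy inequality with the correct order of its constant (see
\cite{Da,BY}): there is a universal constant $C_{0}$ such that every continuous
martingale $M$ with $M_{0}=0$ satisfies
\begin{equation}
\Vert M_{T}\Vert _{n}\leq C_{0}\sqrt{n}\,\Vert \langle M\rangle
_{T}^{1/2}\Vert _{n},\qquad n\geq 2.  \label{bdg}
\end{equation}

\begin{theorem}
\label{exp}Let $1\leq Hd<\frac{3}{2}$. Then the conclusions of Theorem
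\ref{main} hold, and $\Vert \widetilde{L}\Vert _{n}\leq Cn^{Hd}$ for all
integers $n\geq 2$. In particular, there is $\lambda >0$ such that
\begin{equation*}
E\left( \exp \left( \lambda |\widetilde{L}|^{\frac{1}{Hd}}\right) \right)
<\infty .
\end{equation*}
\end{theorem}

\begin{proof}
We shall find $w\in L^{2}(0,T)$ such that, for all integers $n\geq 2$,
\begin{equation}
\Vert \Gamma _{j}(r)\Vert _{n}\leq n^{Hd-\frac{1}{2}}\,w(r),\qquad j=1,2.
\label{goal}
\end{equation}
The case $n=2$ gives the conclusions of Theorem \ref{main}, by Steps 1 and 2 of
its proof. Then (\ref{bdg}) and Minkowski's inequality give
\begin{equation*}
\Vert \widetilde{L}\Vert _{n}\leq C_{0}\sqrt{n}\left( \int_{0}^{T}\Vert \Gamma
_{1}(r)+\Gamma _{2}(r)\Vert _{n}^{2}\,dr\right) ^{1/2}\leq Cn^{Hd}.
\end{equation*}
Hence $E|\widetilde{L}|^{m/(Hd)}\leq \Vert \widetilde{L}\Vert
_{2m}^{m/(Hd)}\leq (Cm)^{m}$ for $m\geq 1$, and the exponential series
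converges for small $\lambda $.

\medskip \noindent \textbf{Step 1} We prove (\ref{goal}) for $j=2$. On the
domain of integration in (\ref{mom}) we have
$1\leq e^{n}\prod_{j}e^{-nh_{j}/T}$. Therefore
$\Vert \ell _{a}(t)\Vert _{n}\leq Cn\int_{0}^{\infty }e^{-nh/T}g_{a}(h)dh$.
Since $\frac12<Hd<\frac32$, inequality (\ref{G2}) yields
\begin{eqnarray*}
\Vert \Gamma _{2}(r)\Vert _{n} &\leq &Cr^{-|\kappa |}\,n\int_{0}^{\infty
}e^{-nh/T}\int_{0}^{\infty }\frac{da}{\sqrt{a}\,(a+h)^{Hd}}\,dh \\
&\leq &Cr^{-|\kappa |}\,n\int_{0}^{\infty }e^{-nh/T}h^{\frac{1}{2}-Hd}dh\;\leq
\;Cr^{-|\kappa |}\,n^{Hd-\frac{1}{2}}.
\end{eqnarray*}

\noindent \textbf{Step 2} If $H<\frac{2}{d+1}$, then (\ref{goal}) for $j=1$
follows from (\ref{G1}). The only other case is $d=2$,
$\frac{2}{3}\leq H<\frac{3}{4}$. Here we keep the factor $A$ in the gradient:
for $r<s<t$, (\ref{var}) gives
\begin{equation*}
\Sigma ^{\ast }(r,t,s)\leq C\,|k_{s,t}(r)|\,|A|\,(t-s)^{-4H}.
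\end{equation*}
Let $\beta =\frac{3}{2}H-\frac{1}{8}$, so that $H<\beta <1$. For
$\theta <s<u$ we have
$(u-\theta )^{\kappa -1}\leq (s-\theta )^{\kappa -\beta }(u-s)^{\beta -1}$.
Integrating (\ref{dK}) below over $(s,t)$, we find
\begin{equation*}
|k_{s,t}(\theta )|\leq C\theta ^{-\kappa }(s-\theta )^{\kappa -\beta
}(t-s)^{\beta },\qquad 0<\theta <s.
\end{equation*}
On $(0,r)$ the function $\theta ^{-2\kappa }$ decreases and
$(s-\theta )^{2\kappa -2\beta }$ increases. By Chebyshev's integral inequality,
the mean of their product is at most the product of their means. As
$2\kappa -2\beta +1=2H-2\beta <0$, this gives
\begin{equation*}
E|A|^{2}=2\int_{0}^{r}k_{s,t}(\theta )^{2}d\theta \leq Cr^{-2\kappa
}(s-r)^{2H-2\beta }(t-s)^{2\beta }.
\end{equation*}
The vector $A$ is centered Gaussian, so
$\Vert A\Vert _{n}\leq C\sqrt{n}\Vert A\Vert _{2}$. Combining these bounds,
\begin{equation*}
\Vert \Sigma ^{\ast }(r,t,s)\Vert _{n}\leq C\sqrt{n}\,r^{-2\kappa }\left[
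(s-r)(t-s)\right] ^{-H-\frac{1}{4}}.
\end{equation*}
Since $H<\frac{3}{4}$, this is integrable in $(s,t)$, and
$\Vert \Gamma _{1}(r)\Vert _{n}\leq C\sqrt{n}\,r^{-2\kappa }$. Finally,
$r^{-2\kappa }\in L^{2}(0,T)$ and $\sqrt{n}\leq n^{Hd-\frac{1}{2}}$, which
proves (\ref{goal}).
\end{proof}

\noindent \textbf{Remark 2} For $Hd\geq 1$ we have
$p_{0}<\frac{1}{2Hd-1}\leq \frac{1}{Hd}$, so Theorem \ref{exp} contains Theorem
4 of \cite{HNS}. For the planar Brownian motion the exponent
$\frac{1}{Hd}=1$ cannot be increased, by \cite{LG}. In general, Theorem
\ref{exp} gives a tail bound of the order conjectured in \cite{CLRS}. We do not
prove the conjectured limit or a matching lower bound.

\section{Appendix}

Here we verify the properties of the kernel that were used above.

\begin{lemma}
\label{kernel}The kernel (\ref{K}) satisfies (\ref{Kb}), and for $0<r<t$,
\begin{equation}
\frac{\partial K}{\partial t}(t,r)=c_{H}\,\kappa \left( \frac{t}{r}\right)
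^{\kappa }(t-r)^{\kappa -1}.  \label{dK}
\end{equation}
In particular, $K(\cdot ,r)$ is monotone on $(r,T]$.
\end{lemma}

\begin{proof}
Differentiating (\ref{K}) gives (\ref{dK}). The function
$x\mapsto \kappa x^{\kappa }$ is nondecreasing on $(0,\infty )$, whatever the
sign of $\kappa $. Hence
\begin{equation*}
\kappa \int_{r}^{t}u^{\kappa -1}(u-r)^{\kappa }du\leq (t-r)^{\kappa
}(t^{\kappa }-r^{\kappa }),
\end{equation*}
that is, $K(t,r)\geq c_{H}(t-r)^{\kappa }$. If $\kappa \geq 0$, the upper bound
follows by dropping the integral in (\ref{K}). If $\kappa <0$, we extend the
integral to $(r,\infty )$ and substitute $u=ry$, which gives
\begin{equation*}
K(t,r)\leq c_{H}\left[ (t-r)^{\kappa }+|\kappa |\,r^{\kappa }\int_{1}^{\infty
}y^{\kappa -1}(y-1)^{\kappa }dy\right] \leq Cr^{\kappa }(t-r)^{\kappa }.
\end{equation*}
The integral in $y$ is finite because $-\frac12<\kappa <0$, and the last
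inequality uses that $r^{\kappa }$ and $(t-r)^{\kappa }$ are both at least
$T^{\kappa }$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BY} M. T. Barlow and M. Yor, Semi-martingale inequalities via the
Garsia-Rodemich-Rumsey lemma, and applications to local times.
\textit{J. Funct. Anal.} \textbf{49} (1982), 198--229.

\bibitem{BC} R. F. Bass and X. Chen, Self-intersection local time: critical
exponent, large deviations, and laws of the iterated logarithm.
\textit{Ann. Probab.} \textbf{32} (2004), 3221--3247.

\bibitem{CLRS} X. Chen, W. V. Li, J. Rosi\'{n}ski and Q.-M. Shao, Large
deviations for local times and intersection local times of fractional Brownian
motions and Riemann-Liouville processes. \textit{Ann. Probab.} \textbf{39}
(2011), 729--778.

\bibitem{DMWY} K. Das, G. Markowsky, B. Wu and Q. Yu, Exponential integrability
and limiting behavior of the derivative of intersection and self-intersection
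local time of fractional Brownian motion. arXiv:2510.00456.

\bibitem{Da} B. Davis, On the $L^{p}$ norms of stochastic integrals and other
martingales. \textit{Duke Math. J.} \textbf{43} (1976), 697--704.

\bibitem{DU} L. Decreusefond and A. S. \"{U}st\"{u}nel, Stochastic analysis of
the fractional Brownian motion. \textit{Potential Anal.} \textbf{10} (1999),
177--214.

\bibitem{DIS} A. A. Dorogovtsev, O. L. Izyumtseva and N. Salhi, Clark
representation for self-intersection local times of Gaussian integrators.
arXiv:1801.06199.

\bibitem{HN} Y. Hu and D. Nualart, Renormalized self-intersection local time
for fractional Brownian motion. \textit{Ann. Probab.} \textbf{33} (2005),
948--983.

\bibitem{HNS} Y. Hu, D. Nualart and J. Song, Integral representation of
renormalized self-intersection local times. \textit{J. Funct. Anal.}
\textbf{255} (2008), 2507--2532. We follow the numbering of arXiv:0806.3706.

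\bibitem{Kh} R. Z. Khas'minskii, On positive solutions of the equation
$\mathfrak{A}u+Vu=0$. \textit{Theory Probab. Appl.} \textbf{4} (1959),
309--318.

\bibitem{LG} J.-F. Le Gall, Exponential moments for the renormalized
self-intersection local time of planar Brownian motion. \textit{S\'{e}minaire de
Probabilit\'{e}s XXVIII}, Lecture Notes in Math. \textbf{1583}, Springer, 1994,
172--180.

\bibitem{NVV} I. Norros, E. Valkeila and J. Virtamo, An elementary approach to
a Girsanov formula and other analytical results on fractional Brownian motions.
\textit{Bernoulli} \textbf{5} (1999), 571--587.

\bibitem{Pr} P. Protter, \textit{Stochastic Integration and Differential
Equations}, 2nd ed. Springer, 2004.

\bibitem{Ro} J. Rosen, The intersection local time of fractional Brownian
motion in the plane. \textit{J. Multivariate Anal.} \textbf{23} (1987), 37--46.

\bibitem{Var} S. R. S. Varadhan, Appendix to ``Euclidean quantum field theory''
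by K. Symanzik. In \textit{Local Quantum Theory} (R. Jost, ed.), Academic
Press, 1969.
\end{thebibliography}

\end{document}
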